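\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setenumerate[0]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Singular degenerations of isotropic Grassmannians]{The Rigidity Problem for Singular Degenerations of Orthogonal and Symplectic Grassmannians}
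\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polarized degeneration of $OG(k,n)$, $n\geq 2k+4$, or of a non-Lagrangian symplectic Grassmannian, comes from a degeneration of the bilinear form if and only if the second Chern class of the tautological bundle extends to the central fiber. The singularities are arbitrary. As an application, we extend the Hwang--Mok rigidity theorem for these varieties to local complete intersections that are nonsingular in codimension four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the rigidity of orthogonal and symplectic Grassmannians in families with singular fibers. We show that a single cohomology class decides whether the limit still parametrizes linear spaces. We begin with the notation and the statements.

Fix $k\geq2$ and let $V=\C^n$. For a bilinear form $q$ on $V$, let $X_q\subset G(k,n)$ be the scheme of $k$-dimensional isotropic subspaces. Let $\cU$ be the tautological subbundle and $\cO(1)=\det\cU^*$.

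\begin{definition}
The form $q$ is \emph{admissible} in each of the following cases:
\begin{itemize}
\item[(A)] $q=0$ and $n\geq k+2$;
\item[(O)] $q$ is symmetric of rank at least $2k+1$, and $n\geq 2k+4$;
\item[(S)] $q$ is skew-symmetric of rank at least $2k$, and $n\geq 2k+1$.
\end{itemize}
\end{definition}

In these cases $X_q$ is a normal variety (Lemma \ref{strata}). In case (O) it is $OG(k,n)$ if $q$ is nondegenerate, and otherwise it is one of Coskun's restriction varieties \cite{C2}. Case (S) includes the odd symplectic Grassmannians and all symplectic Grassmannians with $2\le k<n/2$.

\begin{definition}
Let $\Delta$ be the germ of a disc with coordinate $t$. A \emph{degeneration} of $X_q$ is a flat projective family $\cX\to\Delta$ with normal total space, together with a relatively ample line bundle $L$ and an identification of the generic fiber of $(\cX,L)$ with $(X_q,\cO(1))$ over the field of meromorphic germs. We write $X_0$ for the central fiber, and $\cX_m$ for the normalization of the pull-back under $t=s^m$. We say that \emph{$c_2$ extends} if $c_2(\cU)$ is in the image of the specialization map
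$$H^4(X_0,\Q)=H^4(\cX,\Q)\longrightarrow H^4(X_q,\Q).$$
\end{definition}

Any polarized family whose fibers over $t\neq0$ are isomorphic to $(X_q,\cO(1))$ acquires such an identification after a finite base change. The fiber $X_0$ may be reducible or non-reduced, and it comes with no map to a Grassmannian. This leads to the following question.

\begin{problem}
When do the points of $X_0$ still parametrize isotropic subspaces of an $n$-dimensional vector space?
\end{problem}

We treat ordinary Grassmannians first, in \S\ref{secG}.

\begin{theorem}\label{thmA}
Let $\cX$ be a degeneration of $G(k,n)$, $2\le k\le n-2$. If $c_2$ extends, then $\cX_m\cong G(k,n)\times\Delta$ for some $m$.
\end{theorem}

\begin{example}
Every homogeneous $X_q$ degenerates to the cone over a smooth hyperplane section. The fourth rational cohomology group of this cone is spanned by $c_1(L)^2$, so $c_2$ does not extend. Thus some hypothesis is needed.
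\end{example}

When $q\neq0$ there are nontrivial degenerations for which $c_2$ extends, since the rank of the form can drop.

\begin{definition}
A degeneration is \emph{induced by forms} if there are an integer $m$ and an invertible matrix $g$ of meromorphic functions of $s=t^{1/m}$ such that the map $\Lambda\mapsto g^{-1}\Lambda$ on the generic fiber extends to a finite morphism
$$\cX_m\longrightarrow G(k,n)\times\Delta .$$
\end{definition}

In this situation, multiplying $g^*q$ by a power of $s$ gives a holomorphic family of forms $q_s$, with $q_0\neq0$ if $q\neq 0$. The space $\cX_m$ is the normalization of the closure of $\bigcup_{s\neq0}X_{q_s}\times\{s\}$. Our main result, proved in \S\ref{secOG}, is that there are no other examples.

\begin{theorem}\label{main}
Let $q$ be admissible. A degeneration of $X_q$ is induced by forms if and only if $c_2$ extends.
\end{theorem}

So the extension of one rational cohomology class forces the tautological bundle itself to extend, after base change. To describe the limits, we index Schubert classes as in \cite{Liu}: $\sigma_{a_1,\dots,a_k}$ is the class of $\{\Lambda\mid\dim(\Lambda\cap F_{a_i})\geq i,\ 1\le i\le k\}$ in $G(k,n)$.

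\begin{corollary}\label{fibers}
Suppose that $c_2$ extends and that $X_0$ is reduced.
\begin{enumerate}
\item In case \textup{(S)}, $X_0$ is isomorphic to a subvariety of $G(k,n)$ representing the Schubert class $\sigma_{n-2k+2,n-2k+4,\dots,n}$.
\item In case \textup{(O)}, $X_0$ has a finite morphism to $G(k,n)$ which pushes $[X_0]$ forward to $2^k\sigma_{n-2k+1,n-2k+3,\dots,n-1}$.
\item If $X_0$ is normal and $L$ generates its class group, then $X_0\cong X_{q_0}$ for an admissible form $q_0$.
\end{enumerate}
\end{corollary}

We apply this to obtain a global rigidity theorem, with no assumption on the cohomology, the polarization or the total space.

\begin{theorem}\label{lci}
Let $\cX\to B$ be a flat projective morphism, where $B$ is a connected scheme of finite type over $\C$. Assume that every fiber is a local complete intersection whose singular locus is empty or has codimension at least $5$. If one fiber is isomorphic to $X_q$ with $q$ admissible, then every fiber is isomorphic to $X_{q'}$ for an admissible form $q'$ of the same type. Moreover, \'etale locally on $B$, the family is the relative Grassmannian of isotropic subspaces of a family of forms.
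\end{theorem}

The number $5$ cannot be lowered in general, because $G(2,4)$ degenerates to a quadric fourfold with a node. The bound $n\geq2k+4$ cannot be lowered in general either: Pasquier and Perrin \cite{PP} found a smooth non-homogeneous degeneration of $OG(2,7)$.

Two rigidity problems lie behind this work. The first asks whether the cohomology class of a subvariety of a homogeneous space forces it to be defined by linear algebra. It was studied by Coskun for Grassmannians \cite{C1} and by Liu for orthogonal Grassmannians \cite{Liu}; see \cite{LSY1,LSY2,DL} for later developments. In \cite{Liu}, many failures of rigidity come from changing the corank of a quadric. Theorem \ref{main} is an intrinsic counterpart, in which the ambient Grassmannian has to be constructed.

The second problem concerns smooth families. Hwang and Mok \cite{HM1,HM2,HM3} proved that rational homogeneous spaces of Picard number one do not jump in smooth projective families, apart from the exception found in \cite{PP}. Hwang and Li \cite{HL} proved the same for odd symplectic Grassmannians. Their proofs use varieties of minimal rational tangents and depend on the smoothness of the central fiber. For the varieties $X_q$, their theorems are the case of Theorem \ref{lci} in which all fibers are smooth. We do not use them. Singular polarized limits of projective spaces and quadrics are classical \cite{Fuj}.

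Our method does not cover $OG(k,n)$ with $n\leq2k+3$ or the Lagrangian Grassmannians. It also uses projectivity in an essential way, so it does not settle the non-K\"ahler version of the second problem, which Siu \cite{Siu} and Hwang \cite{Hw} solved for projective spaces and quadrics.

The proof encodes a degeneration by a function on decomposable $k$-vectors, and shows that this function is an exterior power of a norm. The language of norms is that of Goldman and Iwahori \cite{GI}, and the function is a valuated matroid in the spirit of Dress and Wenzel \cite{DW}. Recovering a vector space from the linear subspaces of its Grassmannian is an idea of Chow \cite{Chow}. Pushing classes of degree four forward to families of rational curves is a standard device; see \cite{AC}.

\subsection*{Organization of the paper}
In \S\ref{prelim}, we attach the function just mentioned to a degeneration. In \S\ref{secG}, we use $c_2$ to pass from $k$-vectors to vectors, and we prove Theorem \ref{thmA}. In \S\ref{secR}, we describe the singularities and the small deformations of $X_q$. In \S\ref{secOG}, we prove Theorem \ref{main}, Corollary \ref{fibers} and Theorem \ref{lci}.

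\section{Preliminaries}\label{prelim}
In this section, we set up the dictionary between degenerations and norms.

\subsection{Norms}
Let $K_m$ be the field of convergent Laurent series in $t^{1/m}$ and let $O_m$ be its valuation ring. The field $K=\bigcup_mK_m$ is algebraically closed. We give it the $t$-adic absolute value. Its valuation ring $O$ has residue field $\C$. We regard projective families over $\Delta$ as schemes over $O_1$, and we write $V_K=V\otimes K$.

A \emph{norm} on a finite-dimensional $K$-vector space is a function $\nu$, positive away from $0$, with $\nu(av)=|a|\nu(v)$ and $\nu(v+w)\leq\max(\nu(v),\nu(w))$. It is \emph{split} if it has an orthonormal basis, that is, a basis with $\nu(\sum a_ie_i)=\max|a_i|$. The theory of elementary divisors over $O$ gives the following facts about split norms.
\begin{itemize}
\item Every flag is spanned by initial segments of an orthonormal basis. In particular, the restriction to a subspace is split.
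\item There are induced split norms on the exterior powers, for which the wedge products of an orthonormal basis are orthonormal. They are compatible with restriction.
\item Given two split norms, some orthonormal basis of the first can be rescaled to an orthonormal basis of the second.
\end{itemize}
The word \emph{orthonormal} always refers to a norm, while $\perp$ refers to $q$. A vector $v$ is \emph{isotropic} if $q(v,v)=0$. We write $|\cdot|_0$ for the norm on $V_K$ with unit ball $V\otimes O$, and for its exterior powers.

\subsection{Degenerations}
Let $q$ be admissible and let $\cX$ be a degeneration of $X_q$. We use two standard facts on base change. If $m$ is divisible by the multiplicities of the components of $X_0$, then the central fiber of $\cX_m$ is reduced. If $X_0$ is reduced, then each pull-back is already normal by Serre's criterion, so the central fiber of $\cX_m$ is $X_0$.

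Let $\widehat X\subset\bigwedge^kV_K$ be the affine cone over $X_q(K)$. A nonzero $x\in\widehat X$ defines a $K$-point of $\cX$, which extends uniquely to an $O$-point. The pull-back of $L^{-1}$ to this $O$-point is a lattice in the line $Kx$. Let $\|\cdot\|$ be the norm on $Kx$ having this lattice as its unit ball. This defines a function $\|\cdot\|$ on $\widehat X$, which is unchanged when $\cX$ is replaced by $\cX_m$. If $x$ is defined over $K_m$, then $\|x\|\in|K_m|$.

\begin{lemma}\label{bounded}
There is $c\geq1$ such that $c^{-1}|x|_0\leq\|x\|\leq c|x|_0$ for all $x\in\widehat X$.
\end{lemma}
\begin{proof}
The function $|\cdot|_0$ belongs to the trivial family $X_q\times\Delta$. Pull back $L$ and $\cO(1)$ to the closure of the diagonal of the generic fiber in $\cX\times X_q$. They agree on the generic fiber, so $t^eL\subset\cO(1)\subset t^{-e}L$ for some $e$.
\end{proof}

\begin{lemma}\label{conic}
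Let $R\subset X_q$ be a line or a smooth conic defined over $K$. The restriction of $\|\cdot\|$ to the cone over $R$ extends to a norm on the linear span of this cone.
\end{lemma}
\begin{proof}
After a base change, $R$ extends to a family of nodal curves of genus zero with a morphism to $\cX$. The pull-back of $L$ has nonnegative degree on each component of the central curve. On that curve it is therefore globally generated, with $H^1=0$. Hence it is generated on the whole family by finitely many sections $s_i$. Since $R$ is linearly normal, the $s_i$ are linear forms on the span. For $x$ in the cone over $R$ we have $\|x\|=\max_i|s_i(x)|$.
\end{proof}

\begin{corollary}\label{linear}
The function $\|\cdot\|$ is a split norm on every linear subspace $P\subset\widehat X$.
\end{corollary}
\begin{proof}
It is a norm by Lemma \ref{conic}. Let $P$ be defined over $K_m$. By Lemma \ref{bounded}, the $K_m$-points of the unit ball form a lattice over $O_m$. Let $e_1,\dots,e_d$ be a basis of this lattice. A nonzero $\C$-linear combination of the $e_i$ has norm $1$, since otherwise it would be divisible by $t^{1/m}$ in the lattice. If $a_i\in O$ and $\max|a_i|=1$, then $\sum a_ie_i$ differs from such a combination by a vector of norm less than $1$. So it has norm $1$ as well.
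\end{proof}

\section{Degenerations of Grassmannians}\label{secG}
In this section, we construct a function $\nu$ on isotropic vectors and deduce Theorem \ref{thmA}. The construction is carried out for every admissible $q$, since we will need it again in \S\ref{secOG}.

Every isotropic subspace $\Lambda$ of dimension at most $k$ lies in an isotropic subspace of dimension $k+1$. This holds over $K$ and over each $K_m$. Indeed, $\Lambda^\perp/\Lambda$ is nonzero, and in case (O) it has dimension at least $4$. A quadratic form in three or more variables over $K_m$ has a nontrivial zero.

\begin{lemma}\label{nuW}
Let $W\subset V_K$ be isotropic of dimension $k+1$. There is a unique split norm $\nu_W$ on $W$ which induces $\|\cdot\|$ on $\bigwedge^kW$. It satisfies $c^{-3}|v|_0\leq\nu_W(v)\leq c^3|v|_0$. If $W$ is defined over $K_1$, then $\nu_W$ has an orthonormal basis defined over $K_k$.
\end{lemma}
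\begin{proof}
The linear space $\bigwedge^kW=W^*\otimes\det W$ is contained in $\widehat X$. By Corollary \ref{linear}, its unit ball is a lattice. Any lattice in this space has the form $\lambda\bigwedge^kM$, with $M$ a lattice in $W$ and $\lambda\in K^*$. Take $\lambda^{1/k}M$ as the unit ball of $\nu_W$. If $W$ is defined over $K_1$, then the proof of Corollary \ref{linear} shows that $M$ and $\lambda$ can be chosen over $K_1$.

Compare two split norms on $W$ in a common orthogonal basis, and let $r_0,\dots,r_k$ be the ratios of their values on this basis. The ratios for the $k$-th exterior powers are the products of $k$ of the $r_i$. If these products lie in $[c^{-1},c]$, then $r_0\cdots r_k\in[c^{-2},c^2]$, and so $r_i\in[c^{-3},c^3]$. This gives the estimate. The same argument with $c=1$ gives uniqueness.
\end{proof}

We have to compare the norms $\nu_W$ for different $W$. Fix an isotropic $k$-plane $\Lambda\subset V_K$ and a generator $x$ of $\bigwedge^k\Lambda$. For $0\neq\alpha\in\Lambda^*$ and an isotropic vector $w\in\Lambda^\perp\setminus\Lambda$, put
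$$y(\alpha,w)=\iota_\alpha(x)\wedge w,$$
where $\iota_\alpha$ is contraction. The span $P$ of $x$ and $y(\alpha,w)$ lies in $\widehat X$. Let $N(\alpha,w)$ be the norm of the element $x\wedge y(\alpha,w)$ of $\bigwedge^2P$.

The next proposition is the only place where the hypothesis on $c_2$ is used.

\begin{proposition}\label{key}
Assume that $c_2$ extends. Let $\alpha_0,\alpha_1\in\Lambda^*$ be independent. Let $w_0,w_1\in\Lambda^\perp$ be independent modulo $\Lambda$, and assume that every vector in their span is isotropic. Then
$$N(\alpha_0,w_0)\,N(\alpha_1,w_1)=N(\alpha_0,w_1)\,N(\alpha_1,w_0).$$
\end{proposition}
\begin{proof}
After a base change we may assume that all the data are defined over $K_1$. Let $\gamma\in H^4(\cX,\Q)$ restrict to $c_2(\cU)$ on the general fiber.

Let $\mathcal M$ be the space of unmarked stable maps of genus zero and $L$-degree one to the fibers of $\cX\to\Delta$. It is projective over $\Delta$ \cite{AO}. Since $L$ is an ample line bundle, each such map has domain $\PP^1$ and is birational onto its image. So $\mathcal M$ is a fine moduli space, and its universal curve is a $\PP^1$-fibration.

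The lines spanned by $x$ and $y(\alpha,w)$, for $\alpha\in\langle\alpha_0,\alpha_1\rangle$ and $w\in\langle w_0,w_1\rangle$, define a rational map
$$\PP^1\times\PP^1\times\Delta\dashrightarrow\mathcal M,$$
which is regular for $t\neq0$. Resolve it by a sequence of blow-ups with smooth centers over $t=0$. We obtain a smooth threefold $\cZ$, a $\PP^1$-fibration $p:\mathcal P\to\cZ$ and a morphism $e:\mathcal P\to\cX$. As $e^*L$ has degree one on the fibers of $p$, the space $\mathcal P$ is the bundle of lines in the rank two vector bundle $\cW=(p_*e^*L)^*$, with tautological line bundle $e^*L^{-1}$. Put
$$H=\det\cW^*,\qquad\theta=p_*e^*\gamma\in H^2(\cZ,\Q).$$
Then $c_1(H)=p_*e^*(c_1(L)^2)$. For an irreducible curve $\Gamma$ in a fiber of $\cZ\to\Delta$, let $\Sigma_\Gamma=e_*[p^{-1}\Gamma]$. This is an effective $2$-cycle, and
$$H\cdot\Gamma=L^2\cdot\Sigma_\Gamma,\qquad\theta\cdot\Gamma=\gamma\cdot\Sigma_\Gamma.$$
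By ampleness, $L^2\cdot\Sigma_\Gamma$ vanishes only if $\Sigma_\Gamma=0$. Therefore
\begin{equation}\label{null}
H\cdot\Gamma\in\mathbb Z_{\geq0},\quad\text{and}\quad H\cdot\Gamma=0\ \text{ implies }\ \theta\cdot\Gamma=0.
\end{equation}

We compute $\theta$ on a general fiber. If $w$ is fixed and $\alpha$ varies, the lines sweep out, birationally, a plane of hyperplanes in $\Lambda+\langle w\rangle$. On this plane $c_2(\cU)=1$. If $\alpha$ is fixed and $w$ varies, they sweep out a plane of subspaces containing $\ker\alpha$, on which $c_2(\cU)=0$. By the formula for the cohomology of a blow-up,
$$\theta=c_1(\cO(1,0))+[D_1]$$
for a $\Q$-divisor $D_1$ supported over $t=0$.

Over $t\neq0$, the map $\alpha\otimes w\mapsto x\wedge y(\alpha,w)$ identifies $\cO(-1,-1)$ with $\det\cW$. So $H=\cO(1,1)(D)$ for a divisor $D$ supported over $t=0$. With $D_2=D-D_1$ we get
$$c_1(H)-\theta=c_1(\cO(0,1))+[D_2].$$
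Let $z_{ij}$ be the section of $\cZ\to\Delta$ given by $(\alpha_i,w_j)$. The lattice $z_{ij}^*\cW\otimes O$ is the unit ball of $\|\cdot\|$ in the span of $x$ and $y(\alpha_i,w_j)$. Hence
\begin{equation}\label{height}
N(\alpha_i,w_j)=|t|^{-D\cdot z_{ij}}.
\end{equation}

We claim that $D_1\cdot z_{i0}=D_1\cdot z_{i1}$. Let $T$ be a resolution of the strict transform of $\{\alpha_i\}\times\PP^1\times\Delta$ in $\cZ$, with central fiber $\sum m_l\Gamma_l$. Comparing with the general fiber gives
$$\sum m_l\,H\cdot\Gamma_l=1,\qquad\sum m_l\,\theta\cdot\Gamma_l=0.$$
By \eqref{null} and the first equality, both $H$ and $\theta$ vanish on all the $\Gamma_l$ but one. By the second equality, $\theta$ vanishes on the remaining one too. The bundle $\cO(1,0)$ is trivial on $T$, so $D_1\cdot\Gamma_l=0$ for all $l$. By Zariski's lemma, the pull-back of $D_1$ to $T$ is a rational multiple of the central fiber. This proves the claim.

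The same argument, applied to $\PP^1\times\{w_j\}\times\Delta$ and the class $c_1(H)-\theta$, gives $D_2\cdot z_{0j}=D_2\cdot z_{1j}$. Thus $D\cdot z_{ij}$ is the sum of a function of $i$ and a function of $j$. The proposition follows from \eqref{height}.
\end{proof}

\begin{proposition}\label{nu}
Assume that $c_2$ extends. Then the norms $\nu_W$ are the restrictions of a single function $\nu$ on the set of isotropic vectors of $V_K$.
\end{proposition}
\begin{proof}
First let $W=\Lambda+\langle w\rangle$, with $\Lambda$ and $w$ as above. Choose an orthonormal basis $e_1,\dots,e_{k+1}$ for $\nu_W$ whose first $k$ vectors span $\Lambda$. Write $x=a\,e_1\wedge\dots\wedge e_k$ and $w\equiv b\,e_{k+1}$ modulo $\Lambda$. Then
$$N(\alpha,w)=|a|^2|b|\max_{i\leq k}|\alpha(e_i)|.$$
So $N(\cdot,w)$ is a multiple of the dual norm of $\nu_W|_\Lambda$. For $w_0,w_1$ as in Proposition \ref{key}, it follows that the two resulting norms on $\Lambda$ are proportional. They both induce $\|\cdot\|$ on $\bigwedge^k\Lambda$, so they are equal.

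In cases (A) and (S), this applies to any two distinct isotropic $(k+1)$-planes containing $\Lambda$. In case (O), it applies when $q(w_0,w_1)=0$. There $\dim\Lambda^\perp/\Lambda\geq4$, so any two isotropic vectors of $\Lambda^\perp/\Lambda$ are orthogonal to a common nonzero isotropic vector. We conclude in all cases that $\nu_W$ and $\nu_{W'}$ agree on $W\cap W'$ if this intersection has dimension $k$.

For arbitrary $W\neq W'$, we use descending induction on $\dim(W\cap W')$. Pick $w'\in W'\setminus W$ and a hyperplane $\Lambda$ of $W$ with $W\cap W'\subset\Lambda\subset {w'}^\perp$. The subspace $W''=\Lambda+\langle w'\rangle$ is isotropic and meets $W$ in $\Lambda$. Its intersection with $W'$ strictly contains $W\cap W'$. Hence $\nu_W=\nu_{W''}=\nu_{W'}$ on $W\cap W'$.
\end{proof}

By construction, $\nu$ is a split norm on every isotropic subspace of dimension at most $k+1$, and it induces $\|\cdot\|$ on $\bigwedge^k\Lambda$ for every isotropic $k$-plane $\Lambda$. What remains is a triangle inequality.

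\begin{proposition}\label{criterion}
Assume that $c_2$ extends, and that
\begin{equation}\label{triangle}
\nu(v)\leq\max_i\nu(v_i)\quad\text{whenever } v=v_1+\dots+v_j\text{ with }v,v_1,\dots,v_j\text{ isotropic}.
\end{equation}
Then $\cX$ is induced by forms. Moreover, the finite morphism can be chosen so that $\cO(1)$ pulls back to $L$, and so that the $k$-planes in the image of the central fiber span $\C^n$.
\end{proposition}
\begin{proof}
After a base change we may assume that $X_0$ is reduced. Let $M$ be the $O_k$-module generated by the isotropic vectors $v\in V\otimes K_k$ with $\nu(v)\leq1$. The isotropic vectors span $V\otimes K_k$, and $M$ is bounded by Lemma \ref{nuW}. So $M$ is a lattice. Let $|\cdot|_M$ denote the norm on $V_K$ with unit ball $M\otimes O$, and also its exterior powers.

By \eqref{triangle}, we have $\nu(v)\leq|v|_M$ for all isotropic $v\in V_K$. Hence
\begin{equation}\label{lower}
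\|x\|\leq|x|_M\quad\text{for all }x\in\widehat X.
\end{equation}
If $x$ is defined over $K_1$, then its $k$-plane lies in an isotropic $(k+1)$-plane $W$ defined over $K_1$. By Lemma \ref{nuW}, $M$ contains an orthonormal basis for $\nu_W$. So $|\cdot|_M\leq\nu$ on $W$, and
\begin{equation}\label{equal}
\|x\|=|x|_M\quad\text{for all }x\in\widehat X\text{ defined over }K_1.
\end{equation}

Choose a basis of $M$. The corresponding Pl\"ucker coordinates $p_I$ are rational sections of $L$ on $\cX_k$, regular away from the central fiber $X_0$. At the $O$-point given by $x$, the largest absolute value of the $p_I$, in a local trivialization of $L$, is $|x|_M/\|x\|$.

Suppose that some $p_I$ has a pole along a component of $X_0$. At a general point of this component the morphism $\cX\to\Delta$ is smooth, so there is a section through that point. For this section $|x|_M>\|x\|$, which contradicts \eqref{equal}. As $\cX_k$ is normal, all the $p_I$ are regular. By flatness, every point of $X_0$ is the reduction of an $O$-point. So by \eqref{lower} the $p_I$ have no common zero.

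We obtain a morphism $\cX_k\to G(k,n)\times\Delta$ of the required form, under which $\cO(1)$ pulls back to $L$. It is finite because $L$ is ample. Finally, $M/t^{1/k}M$ is spanned by reductions of isotropic vectors of $M$. Each of these vectors lies in an isotropic $k$-plane, and its reduction lies in the limit of that $k$-plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $q=0$, any two vectors lie in an isotropic $(k+1)$-plane. So $\nu$ is a norm and \eqref{triangle} holds. Proposition \ref{criterion} gives a finite birational morphism $\cX_m\to G(k,n)\times\Delta$. The target is normal, so this is an isomorphism.
\end{proof}

\section{Restriction varieties}\label{secR}
In this section, we collect the properties of $X_q$ that we need when $q$ is degenerate. The arguments are standard. Put $\epsilon=1$ and $\cN=\Sym^2\cU^*$ in case (O), and put $\epsilon=-1$ and $\cN=\bigwedge^2\cU^*$ in case (S). Then $X_q$ is the zero scheme of the section of $\cN$ defined by $q$.

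\begin{lemma}\label{strata}
Let $q\neq0$ be admissible of rank $\rho$. Then $X_q$ is an irreducible normal local complete intersection of the expected dimension. In case \textup{(O)}, it is smooth if $\rho=n$, and otherwise its singular locus has codimension $\rho-2k+1$. In case \textup{(S)}, it is smooth if $\rho\geq n-1$, and otherwise its singular locus has codimension $2(\rho-2k)+7$. Its class group is generated by $\cO(1)$ in case \textup{(S)}, and also in case \textup{(O)} if $\rho\geq2k+3$.
\end{lemma}
\begin{proof}
Let $R$ be the radical of $q$. Consider the stratum where $J=\Lambda\cap R$ has dimension $j$. A point of it is given by $J$, an isotropic $(k-j)$-plane $\overline\Lambda\subset V/R$, and a lift of $\overline\Lambda$ to $V/J$. If the stratum is nonempty, its dimension is therefore
$$k(n-\rho-j)+(k-j)(\rho-k+j)-\tfrac12(k-j)(k-j+\epsilon).$$
This equals the expected dimension of $X_q$ minus
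\begin{equation}\label{codim}
j\Big(\rho-2k+\frac{3j-\epsilon}{2}\Big).
\end{equation}
For admissible $q$ and $j\geq1$, this number is at least $2$. The stratum $j=0$ is a vector bundle over the isotropic Grassmannian of $V/R$, which is irreducible.

The cokernel of the differential $\Hom(\Lambda,V/\Lambda)\to\cN_\Lambda$ of the section is $\Sym^2J^*$ in case (O) and $\bigwedge^2J^*$ in case (S). This identifies the singular locus, and normality follows from Serre's criterion. The class group is that of the open stratum, which is the Picard group of the isotropic Grassmannian of $V/R$.
\end{proof}

\begin{proposition}\label{open}
Let $\cX\to B$ be a flat projective morphism of schemes of finite type over $\C$. Suppose that the fiber over $b$ is $X_q$, with $q$ admissible. Then over an \'etale neighborhood of $b$, the family $\cX$ is the scheme of isotropic $k$-planes of a family of forms extending $q$.
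\end{proposition}
\begin{proof}
Let $\mu=(\mu_1\geq\dots\geq\mu_k)$ be a sequence of integers. By Bott's theorem \cite{Bott}, the Schur bundle $S^\mu\cU$ on $G(k,n)$ has no cohomology if $1\leq\mu_1\leq n-k$.

Suppose $q\neq0$. The ideal sheaf $\mathcal I$ of $X_q$ has a Koszul resolution with terms $\bigwedge^j\cN^*$, $j\geq1$. Tensor it with $\cU^*$, with $\cU\otimes\cU^*$, or with $\cN$. Every summand $S^\mu\cU$ that appears has $\mu_1\leq k+2$ in case (O) and $\mu_1\leq k$ in case (S). So $\mu_1\leq n-k$. It also has $\sum\mu_i\geq0$, so $\mu_1\geq1$ unless $\mu=0$. The summand $\mu=0$ appears just once, in $\cN^*\otimes\cN$.

Hence $\mathcal I\otimes\cU^*$ and $\mathcal I\otimes\cU\otimes\cU^*$ have no cohomology, and the only cohomology of $\mathcal I\otimes\cN$ is $H^0=\C q$. It follows that
$$H^2(X_q,\cU\otimes\cU^*)=0,\qquad H^1(X_q,\cU^*)=0,\qquad H^0(X_q,\cU^*)=V^*.$$
These three statements also hold for $q=0$.

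By the first, the stack of vector bundles on the fibers is smooth over $B$ at $\cU$. So $\cU$ extends over an \'etale neighborhood of $b$. By the other two, the sections of $\cU^*$ extend. After shrinking $B$, they embed $\cX$ in $G(k,n)\times B$. If $q\neq0$, then cohomology and base change for $\mathcal I_{\cX}\otimes\cN$ extends $q$ to a family of forms vanishing on $\cX$. If $q=0$, take the zero family. The inclusion of $\cX$ in the zero scheme of this family is an equality over $b$. Since $\cX$ is flat, it is an equality near $b$.
\end{proof}

\section{Degenerations of orthogonal and symplectic Grassmannians}\label{secOG}
In this section, we prove the remaining results. We first look at $OG(2,8)$.

\begin{example}
Let $q_t=x_1^2+\dots+x_\rho^2+t(x_{\rho+1}^2+\dots+x_8^2)$ and $k=2$. For $\rho\geq3$, formula \eqref{codim} shows that the schemes $X_{q_t}$ form a flat family. If $5\leq\rho\leq7$, the limit is normal and singular in codimension $\rho-3$. If $\rho=4$, it has two components, one for each ruling of a quadric surface. If $\rho=3$, it is nowhere reduced, and after a suitable base change the total space is not normal. This is why we ask for a finite morphism to the Grassmannian, and not for an embedding.
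\end{example}

When $q\neq0$, the inequality \eqref{triangle} involves vectors that lie in no common isotropic subspace. We compare them by wedging with a well-chosen $(k-1)$-vector.

\begin{lemma}\label{short}
Assume that $c_2$ extends. Then \eqref{triangle} holds for $j\leq2$ in case \textup{(S)}, and for $j\leq3$ in case \textup{(O)}.
\end{lemma}
\begin{proof}
We may assume $v\neq0$. Let $T$ be the span of the $v_i$. Then $\dim T^\perp\geq2k-1$ in case (S), and $\dim T^\perp\geq2k+1$ in case (O). In both cases $T^\perp$ contains an isotropic subspace $A$ of dimension $k$.

The space $A+\langle v\rangle$ is isotropic of dimension at most $k+1$. Choose an orthonormal basis of it for $\nu$ whose first vector is a multiple of $v$. The span of the other basis vectors contains a $(k-1)$-dimensional subspace $A'$ of $A$. Let $a$ be the wedge product of an orthonormal basis of $A'$. Then $a\wedge v$ and the $a\wedge v_i$ lie in $\widehat X$, and
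$$\|a\wedge v\|=\nu(v),\qquad\|a\wedge v_i\|\leq\nu(v_i).$$
So it is enough to show that
\begin{equation}\label{wedge}
\|a\wedge v\|\leq\max_i\|a\wedge v_i\|.
\end{equation}

Let $\overline T$ be the image of $T$ in ${A'}^\perp/A'$. Wedging with $a$ identifies $\overline T$ with a subspace of $\bigwedge^kV_K$, and sends its isotropic vectors into $\widehat X$. In case (S), all of $\overline T$ lies in $\widehat X$, and \eqref{wedge} follows from Corollary \ref{linear}. In case (O), if $q$ has rank $3$ on $\overline T$, then the isotropic vectors form the cone over a smooth conic, and \eqref{wedge} follows from Lemma \ref{conic}.

Otherwise the isotropic vectors of $\overline T$ form a union $T_1\cup T_2$ of two linear subspaces, possibly equal. Say $a\wedge v\in T_1$. Let $u$ be the sum of those $a\wedge v_i$ that are not in $T_1$. These terms lie in $T_2$, so $\|u\|\leq\max_i\|a\wedge v_i\|$ by Corollary \ref{linear}. Also $u\in T_1$, since it is the difference of $a\wedge v$ and the remaining terms. Applying Corollary \ref{linear} to $T_1$ gives \eqref{wedge}.
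\end{proof}

\begin{proposition}\label{long}
Assume that $c_2$ extends. Then \eqref{triangle} holds for all $j$.
\end{proposition}
\begin{proof}
In cases (A) and (S), every vector is isotropic, so the case $j=2$ suffices. In case (O), we use induction on $j\geq4$. Let $r=\max_i\nu(v_i)$ and $u=v_1+v_2+v_3$. It is enough to write $u$ as a sum of at most two isotropic vectors on which $\nu\leq r$.

If $u$ is isotropic, this is Lemma \ref{short}. Otherwise, since $q(u,u)=\sum_{i\leq3}q(u,v_i)$, we may assume that $|q(u,v_1)|\geq|q(u,u)|>0$. Put
$$\lambda=\frac{q(u,u)}{2q(u,v_1)},\qquad u'=u-\lambda v_1=(1-\lambda)v_1+v_2+v_3.$$
Then $|\lambda|\leq1$ and $q(u',u')=0$. By Lemma \ref{short}, $\nu(u')\leq r$. So $u=u'+\lambda v_1$ is the required expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c_2$ extends, then $\cX$ is induced by forms by Propositions \ref{long} and \ref{criterion}.

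Conversely, suppose that $\cX$ is induced by forms. Pulling back $c_2(\cU)$ gives a class on $\cX_m$ that restricts to $c_2(\cU)$ on the general fiber. Since $\cX$ is normal, it is the quotient of $\cX_m$ by the group of $m$-th roots of unity. Away from the central fiber, this group acts trivially on the factor $X_q$. The average of the class under the group descends to the required element of $H^4(\cX,\Q)$.
\end{proof}

Next we give a condition under which the limit form is admissible.

\begin{proposition}\label{rank}
Assume that $c_2$ extends and that $X_0$ is normal of dimension $d$. Assume that $\deg D:=(D\cdot L^{d-1})/L^d$ is an integer for every Weil divisor $D$ on $X_0$. Then $X_0\cong X_{q_0}$ for an admissible form $q_0$.
\end{proposition}
\begin{proof}
By Theorem \ref{thmA} we may assume $q\neq0$. Take the finite morphism of Proposition \ref{criterion}, with its family of forms $q_s$ and $q_0\neq0$. The fiber $X_0$ is connected and normal, hence irreducible. Write $\cU$ also for the pull-back of the tautological bundle to $X_0$. It has degree $-1$.

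Let $R$ be the radical of $q_0$. Let $i$ be the generic rank of $\cU\to(V/R)\otimes\cO_{X_0}$, and let $\cU'$ be the kernel. The images of the fibers of $\cU$ define a rational map $\psi$ from $X_0$ to the variety of isotropic $i$-planes in $V/R$. These images span $V/R$, which is not isotropic. So $\psi$ is not constant, and $a=\deg\psi^*\cO(1)$ is a positive integer.

The image sheaf of $\cU$ has degree at most $-a$, so $\deg\cU'\geq a-1$. On the other hand, $\cU'$ is a saturated subsheaf of $V\otimes\cO_{X_0}$. Its degree is therefore at most $0$, with equality only if it is a constant subbundle. We conclude that $a=1$ and that $\cU'$ is constant.

If $i<k$, then $\cU$ has a nowhere vanishing section, so $c_k(\cU^*)\cdot L^{d-k}=0$ on $X_0$. By flatness the same holds on $X_q$. This is impossible, because $\cU^*$ is globally generated and every hyperplane of $V$ contains a $q$-isotropic $k$-plane. Hence $i=k$, and $q_0$ has rank at least $2k$.

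If $q_0$ were symmetric of rank $2k$, then $\psi$ would map to a spinor variety. There the Pl\"ucker bundle $\cO(1)$ is a square, so $a$ would be even. Therefore $q_0$ is admissible. By Lemma \ref{strata}, the schemes $X_{q_s}$ form a flat family with normal total space. The morphism from $\cX_m$ to this total space is finite and birational, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibers}]
Theorem \ref{main} gives a finite morphism $X_0\to G(k,n)$. By flatness, it pushes $[X_0]$ forward to the class of $X_q$, which is the top Chern class of $\cN$. These Chern classes are the ones stated in (a) and (b); see \cite[\S14.5]{Ful}. This proves (b).

In case (S), the image cycle has a Schubert class, so it is a single subvariety with multiplicity one. Hence $X_0$ is irreducible and maps birationally onto it. By a theorem of Brion \cite{Bri}, a subvariety of a flag variety whose Schubert coefficients are all $0$ or $1$ is normal. This proves (a). Part (c) is a special case of Proposition \ref{rank}.
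\end{proof}

For Theorem \ref{lci} we need a well-known consequence of the theory of vanishing cycles.

\begin{lemma}\label{vanishing}
Let $\cX\to\Delta$ be flat and projective. Suppose that $X_0$ is a local complete intersection of pure dimension $d$, with singular locus of dimension at most $d-5$. Then the specialization map $H^i(X_0,\Q)\to H^i(X_t,\Q)$ is bijective for $i\leq4$.
\end{lemma}
\begin{proof}
The total space is a local complete intersection, so $\Q_{\cX}[d+1]$ is perverse. Let $\phi$ be the cone of the map from $\Q_{X_0}$ to the complex of nearby cycles. Then $\phi[d]$ is perverse. Both facts can be found in \cite[Chapter 5]{Dim}. Since $\phi$ is supported on the singular locus of $X_0$, its cohomology sheaves vanish in degrees at most $4$. So $H^i(X_0,\phi)=0$ for $i\leq4$, and the long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lci}]
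Let $B_0\subset B$ be the set of points whose fiber is $X_{q'}$ for some admissible $q'$ of the given type. By Proposition \ref{open}, $B_0$ is Zariski open, and over $B_0$ the family has the asserted local form. It remains to show that $B_0$ is closed.

We may therefore assume that $B$ is a smooth curve with $B\setminus\{0\}\subset B_0$, and we must show that $0\in B_0$. After a finite base change, the generic fiber is isomorphic to $X_{q'}$ for a constant admissible form $q'$. In case (O), Lemma \ref{strata} and the hypothesis on singularities show that $q'$ has rank at least $2k+4$. So in every case $\cO(1)$ generates the class group of the generic fiber.

A local complete intersection that is regular in codimension at most $3$ is locally factorial \cite[XI, Corollaire 3.14]{SGA}. This applies to $\cX$ and to $X_0$. In particular, $\cO(1)$ extends to a line bundle $L$ on $\cX$. The fiber $X_0$ is connected and normal, so it is a prime divisor, and it is principal near $0$. Hence near $0$ any relatively ample line bundle is a positive power of $L$. So $L$ is relatively ample, and $(\cX,L)$ is a degeneration of $X_{q'}$. By Lemma \ref{vanishing}, $c_2$ extends.

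Now deform $q'$ to a general form $q''$ of the same type. The variety $X_{q''}$ is smooth and rational, with Picard number one. Applying Lemma \ref{vanishing} twice gives
$$H^2(X_0,\Q)\cong H^2(X_{q'},\Q)\cong H^2(X_{q''},\Q)=\Q.$$
So every Weil divisor on $X_0$ is Cartier and numerically a rational multiple of $L$. The limit of a line is a curve of $L$-degree one in $X_0$, so this multiple is an integer. Proposition \ref{rank} now shows that $0\in B_0$.
\end{proof}

\end{document}
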